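# The singular unitary representations of split $E_6$, $E_7$ and $E_8$ over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible unitary representations of non-maximal rank of the split simply connected groups $E_6,E_7,E_8$ over every local field $F$ of characteristic zero. In rank two they are parametrized by the unitary characters of $F^\times$, by the unitary dual of $SL_2(F)$, and by a single point, respectively. The rank three representations of $E_8$ are parametrized by the genuine unitary dual of $Mp_2(F)$. In particular, we determine the image of the injection that Salmasian constructed for real $E_6$ and $E_7$.

## 1. Introduction

Let $F$ be a local field of characteristic zero. Algebraic groups are identified with their $F$-points, and $E_n$ and $Spin_m$ denote split simply connected groups. *Representation* means a strongly continuous unitary representation on a separable Hilbert space. Morphisms are bounded intertwining operators. If $F=\mathbb C$, read $SL_2$ for the metaplectic group $Mp_2$ and omit the word "genuine".

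For $G=E_6,E_7,E_8$ put $h=3,3,4$. Salmasian [S1] defined what it means for a representation of $G$ to have *rank* $k\in\{0,\dots,h\}$; see §3. He proved that every irreducible representation has a rank, assuming odd residue characteristic in the $p$-adic case. Call a representation *singular* if its rank is less than $h$.

### Previous results

For classical groups, representations of low rank were classified by Howe [H], Li [L1, L2] and Scaramuzzi [Sc]. For $E_n$, rank zero means trivial. The only irreducible representation of rank one is the minimal representation of Kazhdan–Savin [KS]; see [To, S2].

To my knowledge, the best classification result in higher rank is the main theorem of [S3]. For $F=\mathbb R$ and $G=E_6,E_7$, it gives an injection $\Psi$ from the irreducible representations of rank two into the unitary dual of a group $S_1$ described below. That paper computes $\Psi$ on the unitary degenerate principal series and on one further representation. It does not determine the image, and it explicitly leaves open the cases of the discrete and complementary series of $SL_2(\mathbb R)$.

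Particular small representations have been constructed in [BSZ, DS, Mi, W]. Hanzer–Savin [HS] and Savin [Sav] obtain one-to-one theta correspondences of admissible representations for $SL_2\times E_7$ in $E_8$, over $p$-adic fields and over $\mathbb R$. Over $\mathbb R$, the unitarity of a given representation can be decided by the algorithm of [ALTV]. These results are not classifications by rank.

### New results

Let $R=SU$ be the standard parabolic subgroup of $G=E_6,E_7,E_8$ with
$$[S,S]=Spin_8,\qquad SL_2\times Spin_{10},\qquad Spin_{14}.$$
The stabilizer in $S$ of a generic character of the centre of $U$ is, respectively,
$$S_1=F^\times\ltimes Spin_7,\qquad SL_2\times Spin_9,\qquad Spin_{13}.$$
Let $\Sigma$ be the spin factor of $S_1$, and let $\omega_U$ be the Weil representation of $S_1U$ (see §6). For a representation $\tau$ of $S_1$, put
$$I(\tau)=\operatorname{Ind}_{S_1U}^R(\tau\otimes\omega_U).$$

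**Theorem 1.** *Let $2\le k<h$. For each representation $\pi$ of $G$ of rank $k$ there is a representation $\Psi(\pi)$ of $S_1$, unique up to isomorphism, with $\pi|_R\cong I(\Psi(\pi))$. The functor $\Psi$ is an equivalence from the category of representations of $G$ of rank $k$ onto the category of representations of $S_1$ whose restriction to $\Sigma$ is trivial (if $k=2$) or has rank one (if $k=3$).*

**Theorem 2.** *The irreducible singular representations of $G$ are the trivial representation, the minimal representation, and the following.*

| $G$ | rank | parametrized bijectively by |
|---|---|---|
| $E_6$ | 2 | the unitary characters of $F^\times$ |
| $E_7$ | 2 | the unitary dual of $SL_2(F)$ |
| $E_8$ | 2 | one point |
| $E_8$ | 3 | the genuine unitary dual of $Mp_2(F)$ |

*For $E_6$, these are exactly the representations induced from unitary characters of one fixed parabolic subgroup with abelian unipotent radical.*

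For real $E_6$ and $E_7$, our $\Psi$ is the map of [S3]. We therefore find its exact image, which includes the discrete and complementary series left open there. The theorems also cover $E_8$ in both ranks and every $F$, including dyadic fields. We do not treat $F_4$ or non-split forms.

The proof constructs actions of two parabolic subgroups on one Hilbert space. They glue to an action of $G$ provided two root $SL_2$'s commute. The main new ingredient is Lemma 4, which gives both this commutation and the uniqueness of the extension.

The use of von Neumann algebras of subgroups goes back to Howe [H] and appears in [S3]. Constructing representations from parabolic subgroups by checking relations is due to Kazhdan–Savin [KS] and Torasso [To]; see also Sabourin [Sab]. The functor $D$ below is the unitary form, used in [S1], of the Fourier–Jacobi functor of [W].

## 2. Standard facts

Fix a nontrivial unitary character $\psi$ of $F$, and use it to identify the dual of a vector group $Z$ with $Z^*$. A prime on a set of operators denotes the commutant.

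A split simply connected simple group is perfect, and its proper normal subgroups are central. Hence a representation of it that is trivial on one root subgroup is trivial. We use induction in stages, the projection formula, Mackey's subgroup theorem, and the following four facts.

**(M) Mackey theory** [Ma]. Let $L\ltimes U$ be an algebraic group with $U$ unipotent. Let $Z\supset[U,U]$ be an $L$-stable central vector subgroup of $U$. Suppose that $\xi\in Z^*$ makes $\xi([\,\cdot,\cdot\,])$ nondegenerate on $U/Z$. Then $U$ has a unique irreducible representation $\omega$ on which $Z$ acts by $\psi\circ\xi$.

Suppose $\omega$ has been extended to $L_\xi U$, where $L_\xi$ is the stabilizer of $\xi$. Then
$$\sigma\mapsto\operatorname{Ind}_{L_\xi U}^{LU}(\sigma\otimes\omega)$$
is an equivalence from the representations of $L_\xi$ onto the representations of $LU$ whose $Z$-spectral measure is concentrated on the orbit $L\xi$.

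**(E) Existence of the extension.** The extension exists if $L_\xi$ preserves a Lagrangian subspace of $U/Z$.

It also exists if $L_\xi$ is a product of split simply connected simple groups, and a long root $SL_2$ of each factor acts on $U/Z$ as a trivial module plus an even number of copies of $F^2$. Indeed, the metaplectic cover splits over such an $SL_2$, hence over the factor [Mo], and lifts of commuting perfect groups commute.

Any two extensions differ by a character of $L_\xi$.

**(W) Weil operators.** Let $H$ be a Heisenberg group with symplectic space $W$, and let $\omega$ be irreducible with nontrivial central character. For a subspace $W_0\subset W$, let $H(W_0)$ be its preimage in $H$. Then
$$\omega(H(W_0))'=\omega(H(W_0^\perp))''.$$
To see this, use a symplectic basis adapted to $W_0$. Both sides become the same tensor product of copies of $\mathbb C$, $L^\infty(F)$ and $\mathcal B(L^2(F))$.

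A Weil operator $\omega(g)$, with $g\in Sp(W)$, commutes with $\omega(H(W^g))$. Since $(W^g)^\perp=(g-1)W$, we get
$$\omega(g)\in\omega\big(H((g-1)W)\big)''.$$

**(T) Tits' amalgam theorem** [Ti, §13]. A group with a BN-pair is the amalgam of its standard parabolic subgroups of semisimple rank at most two.

Thus, for our groups, representations of these subgroups on one Hilbert space that agree on intersections extend to a homomorphism on $G$. This homomorphism is continuous on the Borel subgroup and on its conjugates. It is therefore continuous on the open Bruhat cell, and hence everywhere.

## 3. Rank

In §§3–5 we also allow $G=SL_6$, $Spin_{12}$ and $Spin_{13}$.

Fix a Borel subgroup $B=TN$, and write $U_\alpha$ for the root subgroups. For a simple root $\alpha$, let $SL_2(\alpha)=\langle U_\alpha,U_{-\alpha}\rangle$, with standard Weyl element $n_\alpha$. For a set $\Theta$ of simple roots, let $P_\Theta$ be the standard parabolic subgroup whose Levi factor has simple roots $\Theta$. Let $N^\Theta$ be its unipotent radical.

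Let $\beta$ be the highest root and $Q=LH$ the Heisenberg parabolic subgroup. Fix a coordinate on the centre $U_\beta$ of $H$. Put $W=H/U_\beta$ and $M=\ker(\beta:L\to F^\times)$. We define a simple subgroup $G_1\subset M$ by the following table.

| $G$ | $M$ | $W$ | $G_1$ |
|---|---|---|---|
| $E_6$ | $SL_6$ | $\wedge^3F^6$ | $M$ |
| $E_7$ | $Spin_{12}$ | half-spin | $M$ |
| $E_8$ | $E_7$ | $56$-dimensional | $M$ |
| $SL_6$ | $\{\operatorname{diag}(t,g,t)\in SL_6\}$ | $F^4\oplus(F^4)^*$ | $SL_4$ |
| $Spin_m$ | $SL_2\times Spin_{m-4}$ | $F^2\otimes F^{m-4}$ | $Spin_{m-4}$ |

We extend the representation $\omega$ of $H$ with central character $\psi$ to $MH$ using (E).

- For $E_6,E_7,E_8$, the numbers of copies of $F^2$ are $6,8,12$.
- For $Spin_m$, they are $m-4$ and $4$ for the two factors. When $m=13$ we replace the factor $SL_2$ by $Mp_2$. Then $\omega$ is genuine, and (M) holds with $\sigma$ genuine.
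- For $SL_6$, let $\Lambda$ be generated by the root subgroups in positions $(i,6)$, $2\le i\le5$. We take $\omega=\operatorname{Ind}_{M\Lambda U_\beta}^{MH}\psi$.

The character $\beta:T\to F^\times$ is onto. By (M), every representation $\pi$ of $Q$ without nonzero $U_\beta$-fixed vectors has the form
$$\pi\cong\operatorname{Ind}_{MH}^Q(D\pi\otimes\omega)$$
for a unique representation $D\pi$ of $M$. We apply $D$ to representations of $G$ by restricting them to $Q$.

Write $H_1=H$ and $\beta_1=\beta$. Iterating the construction gives chains $G=G_0\supset G_1\supset G_2\supset\cdots$:
$$E_6\supset SL_6\supset SL_4,\qquad E_8\supset E_7\supset Spin_{12}\supset Spin_8,\qquad Spin_{13}\supset Spin_9.$$
Let $H_j$ be the Heisenberg group of $G_{j-1}$, with centre $U_{\beta_j}$ and symplectic space $W_j$. Put $N_k=H_1\cdots H_k$.

Let $\pi$ be a representation of $G_1H_1$ without nonzero $U_{\beta_1}$-fixed vectors. By the Stone–von Neumann theorem,
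$$\pi|_{H_1}=\int_{F^\times}^\oplus\omega^t\otimes1\,d\mu(t),$$
where $\omega^t$ has central character $z\mapsto\psi(tz)$. The diagonal algebra is $\pi(U_{\beta_1})''$. Each $\omega^t$ extends uniquely to $G_1H_1$. The same integral therefore defines a representation $\rho_1$ of $G_1H_1$ with values in $\pi(H_1)''$, and (W) holds for $\rho_1$ because it holds in each fibre. The formula
$$\pi_1(g)=\rho_1(g)^{-1}\pi(g)$$
defines a representation of $G_1$ on the same space, commuting with $\pi(H_1)$.

**Definition.** A representation of $G$ has *rank $0$* if $G$ acts trivially. A representation of $G_1H_1$, $Q$ or $G$ has *rank $k\ge1$* if it has no nonzero $U_{\beta_1}$-fixed vector and $\pi_1$ has rank $k-1$.

We use this definition whenever $G_k$ occurs in the chains above. For $E_n$ this means $k<h$.

If $\pi$ has rank $k$, iteration gives representations $\rho_j$ of $G_jH_j$ for $1\le j\le k$. They commute with one another, $\rho_j$ takes values in $\rho_j(H_j)''$, and
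$$\pi(u)=\rho_1(u)\cdots\rho_j(u)\quad(u\in H_j),\qquad \pi(g)=\rho_1(g)\cdots\rho_k(g)\quad(g\in G_k).\tag{1}$$

Salmasian's definition requires $\pi|_{N_h}$ to be a direct integral of tensor products of Weil representations attached to $H_1,\dots,H_k$. This follows from (1). Conversely, under his condition we can remove the $k$ factors one at a time. The remaining representation $\pi_k$ is trivial on $H_{k+1}$, hence on $G_k$. So the two definitions agree. In particular, having rank $k$ depends only on $\pi|_N$.

**Lemma 3.** *The representation $\pi=\operatorname{Ind}_{MH}^Q(\sigma\otimes\omega)$ has rank $k$ if and only if $\sigma|_{G_1}$ has rank $k-1$.*

*Proof.* The representation $\pi_1$ is a direct integral over $Q/MH\cong F^\times$ of multiples of $T$-conjugates of $\sigma|_{G_1}$. Rank is unchanged by multiples and by $T$-conjugation. The construction $\pi\mapsto\pi_1$ commutes with direct integrals, so a direct integral has a given rank exactly when almost every integrand does. ∎

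## 4. The key lemma

**Lemma 4.** *Let $\pi$ be a representation of $G_1H_1$ of rank $k\ge1$. Let $\Theta$ be a set of simple roots of $G$, and let $b\in\Theta$ be a root of $N_k$. Suppose that a root $\gamma$ of $G_k$ satisfies*
$$\langle b,\gamma^\vee\rangle=-1,\qquad\langle a,\gamma^\vee\rangle=0\quad\text{for all }a\in\Theta\setminus\{b\}.$$
*Let $\mathcal A$ be the von Neumann algebra generated by $\pi(\gamma^\vee(F^\times))$ and by the $\pi(U_\delta)$, where $\delta$ runs over the roots of $N_k$ not in $\Theta$. Then $\pi(U_b)\subset\mathcal A$.*

*Proof.* **Step 1.** We show by induction on $j\le k$ that

1. $\rho_j(U_\epsilon)\subset\mathcal A$ for every root $\epsilon\notin\Theta$ of $H_j$;
2. $\rho_j(U_\delta)\subset\mathcal A$ for every positive root $\delta$ of $G_j$.

A root of $H_j$ is a positive root of $G_i$ for each $i<j$. So the first assertion for $j$ follows from formula (1) and the second assertion for $i<j$.

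Now let $g\in U_\delta$, with $\delta$ a positive root of $G_j$. The space $(g-1)W_j$ lies in the sum of the root spaces for roots $\epsilon+r\delta$, with $\epsilon$ a root of $H_j$ and $r\ge1$. These roots are not simple, and neither is $\beta_j$. By (W) and the first assertion, $\rho_j(g)\in\mathcal A$.

**Step 2.** The space $W_j$ is the orthogonal sum of the symplectic planes $\mathfrak g_\epsilon\oplus\mathfrak g_{\beta_j-\epsilon}$. For such a plane $\Pi$, the Schrödinger model identifies
$$\rho_j(H_j(\Pi))''\cong L^\infty(F^\times,\mu_j)\,\bar\otimes\,\mathcal B(L^2(F)),\tag{2}$$
where $\mu_j$ is the spectral measure class of $\rho_j|_{U_{\beta_j}}$. Let the right side act on functions of $(t,y)\in F^\times\times F$. In suitable coordinates $z$, the groups $U_{\beta_j}$ and $U_{\beta_j-\epsilon}$ act by multiplication by $\psi(tz)$ and $\psi(tyz)$. The group $U_\epsilon$ acts by translations in $y$.

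Conjugation by $\gamma^\vee(s)$ on $H_j(\Pi)$ is implemented by a unitary dilation $d_\Pi(s)$ of the variable $y$, by the factor $s^{\langle\epsilon,\gamma^\vee\rangle}$. This operator belongs to the algebra (2). The product of the $d_\Pi(s)$ over all planes in $W_j$ implements $\gamma^\vee(s)$ on $H_j$. It therefore differs from $\rho_j(\gamma^\vee(s))$ by a unitary in the centre of $\rho_j(H_j)''$. That centre is $\rho_j(U_{\beta_j})''$, which lies in $\mathcal A$.

By (1), it follows that the product of the $d_\Pi(s)$ over all planes in $W_1,\dots,W_k$ lies in $\mathcal A$. If neither root of $\Pi$ belongs to $\Theta$, then $d_\Pi(s)\in\mathcal A$ by Step 1. If a root of $\Pi$ belongs to $\Theta\setminus\{b\}$, then $d_\Pi(s)=1$. The only remaining plane is the one containing $\mathfrak g_b$, say $\Pi_b\subset W_j$. Hence
$$d_{\Pi_b}(s)\in\mathcal A\qquad(s\in F^\times).$$

**Step 3.** We have $\langle\beta_j-b,\gamma^\vee\rangle=1$, so $\beta_j-b\notin\Theta$. Use (2) with $\epsilon=b$. By Step 1, $\mathcal A$ contains all multiplication operators in $(t,y)$. By Step 2, it contains all dilations in $y$.

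An operator commuting with both families is multiplication by a dilation-invariant function, hence by a function of $t$ alone. By the double commutant theorem, the two families generate the whole algebra (2). Thus $\rho_j(U_b)\subset\mathcal A$. Step 1 also gives $\rho_i(U_b)\subset\mathcal A$ for $i<j$. Now (1) gives $\pi(U_b)\subset\mathcal A$. ∎

**Corollary 5.** *Let $P_\Xi$ be a standard parabolic subgroup. Suppose that each simple root $b\notin\Xi$ is a root of $N_k$ and satisfies $\langle b,\gamma^\vee\rangle=-1$ for some root $\gamma$ of $G_k$. Then restriction to $P_\Xi$ is fully faithful on representations of $G$ of rank $k$.*

*Proof.* Let $\pi$ have rank $k$. Lemma 4 with $\Theta=\{b\}$ gives $\pi(U_b)\subset\pi(TN^{\{b\}})''$. The element $n_b$ normalizes $TN^{\{b\}}$, so
$$\pi(U_{-b})\subset\pi(TN^{\{b\}})''\subset\pi(B)''.$$
Hence $\pi(G)''=\pi(P_\Xi)''$. Apply this to the direct sum of two representations of rank $k$. ∎

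## 5. Rank one

The next proposition is essentially known [KS, L1, L2, Sc, S2]. We derive the precise form that we need.

**Proposition 6.** *The functor $D$ is an equivalence from the representations of $G$ of rank one onto the representations of $M/G_1$. The group $M/G_1$ is trivial for $E_n$. It is $F^\times$ for $SL_6$, $SL_2$ for $Spin_{12}$, and $Mp_2$ for $Spin_{13}$. In the last case we take only genuine representations.*

*Proof.* Each simple root of $H$ is joined by a single bond to a simple root of $G_1$. So Corollary 5 applies to $Q$. With (M) and Lemma 3, it shows that $D$ is fully faithful with values in the stated category. It remains to realize each representation $\sigma$ of $M/G_1$.

*The case $E_n$.* The theorem of Kazhdan–Savin [KS] (see also [To]) states that $\operatorname{Ind}_{MH}^Q\omega$ extends to a representation of $G$. Take multiples of it.

*The case $SL_6$.* Let $P^-$ be the lower block triangular subgroup of type $(1,5)$. Regard $\sigma$ as a representation of $P^-$, and of $Q$, through the upper left entry. Put $\pi=\operatorname{Ind}_{P^-}^G\sigma$.

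The set $QP^-$ is conull and $Q\cap P^-=L\Lambda$. So $\pi|_Q=\sigma\otimes\operatorname{Ind}_{L\Lambda}^Q1$. Fourier transform along $U_\beta$ gives
$$\operatorname{Ind}_{L\Lambda}^{L\Lambda U_\beta}1\cong\operatorname{Ind}_{M\Lambda U_\beta}^{L\Lambda U_\beta}\psi.$$
Hence $\pi|_Q\cong\operatorname{Ind}_{MH}^Q(\sigma\otimes\omega)$.

*The case $Spin_m$.* We construct the stable range theta lift of Howe and Li. Put $\Gamma=M/G_1$. Let $(X_j)$ be the isotropic flag fixed by $B$, with an adapted basis. Let $\mathcal P_j$ be the stabilizer of $X_j$, so that $\mathcal P_2=Q$. Let $\Omega_j$ be the Weil representation of $\Gamma\times Spin(X_j^\perp/X_j)$.

The mixed model [MVW, Ch. 2] realizes $\Omega_0$ on $L^2(\operatorname{Hom}(X_j,F^2),\Omega_j)$. For $g\in\Gamma$ and $p\in\mathcal P_j$, the actions are
$$(gf)(x)=\Omega_j(g)f(g^{-1}x),\qquad (pf)(x)=|\det\bar p|\,c_j(p,x)f(x\bar p).\tag{3}$$
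Here $\bar p=p|_{X_j}$, and $c_j$ is a unitary cocycle with $c_j(p,gx)=\Omega_j(g)c_j(p,x)\Omega_j(g)^{-1}$. The models for $i<j$ are identified by Fubini's theorem, through $\Omega_i=L^2(\operatorname{Hom}(X_j/X_i,F^2),\Omega_j)$.

The representation $\Omega_j\otimes\sigma$ of $\Gamma$ factors through $SL_2$. For $j=2,3,4$, consider the measurable functions
$$f:\operatorname{Hom}(X_j,F^2)\to\Omega_j\otimes\sigma,\qquad f(gx)=(\Omega_j\otimes\sigma)(g)f(x),$$
that are square integrable modulo $SL_2$. The quotient measure is defined because $SL_2$ acts freely and properly on the conull set where the first two columns $x_1,x_2$ are independent. The same Fubini identifications turn these three spaces into one Hilbert space.

The second formula in (3), with $c_j\otimes1$ in place of $c_j$, defines a representation of $\mathcal P_j$ on this space. For $p\in\mathcal P_i\cap\mathcal P_j$, the two formulas agree on $\Omega_0$. That agreement is an almost everywhere identity between $c_i$ and $c_j$, so they also agree on the new space. Every standard parabolic subgroup of semisimple rank at most two lies in one of $\mathcal P_2,\mathcal P_3,\mathcal P_4$. By (T) we obtain a representation $\pi$ of $G$.

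In the model $j=2$, the element $z\in U_\beta$ acts by $\psi(z\det(x_1,x_2))$. Evaluation at the identity matrix identifies the fibre over $\psi$ with $\Omega_2\otimes\sigma$. On this fibre, $G_1H$ acts by its Weil representation on $\Omega_2$, and $SL(X_2)$ acts by $\Omega_2\otimes\sigma$. Thus $D\pi=\sigma$.

In all cases the representation constructed has rank one, by Lemma 3. ∎

**Lemma 7.** *Let $Spin_{12}\subset Spin_{13}$ be generated by the long root subgroups. A representation $\tau$ of $Spin_{13}$ has rank one if and only if its restriction to $Spin_{12}$ does.*

*Proof.* The two groups have the same $U_\beta$, so we may assume that $\tau$ has no nonzero $U_\beta$-fixed vector. The larger Heisenberg group is the central product of the smaller one and a three-dimensional Heisenberg group centralized by $Spin_8$. By uniqueness of the Weil extension, the two representations $\rho_1$ agree on $Spin_8$. Hence $(\tau|_{Spin_{12}})_1=\tau_1|_{Spin_8}$. Finally, a representation of $Spin_9$ is trivial if and only if it is trivial on $Spin_8$. ∎

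## 6. Comparing two parabolic subgroups

From now on $G=E_n$, with Bourbaki's numbering. Let $a$ be the simple root of $H_1$, and let $b$ denote any simple root of $H_2$.

| $G$ | $a$ | $(b,\gamma)$ | nodes of $G_{h-1}$ |
|---|---|---|---|
| $E_6$ | $\alpha_2$ | $(\alpha_1,\alpha_3)$, $(\alpha_6,\alpha_5)$ | $3,4,5$ |
| $E_7$ | $\alpha_1$ | $(\alpha_6,\alpha_5)$ | $2,3,4,5$ |
| $E_8$ | $\alpha_8$ | $(\alpha_1,\alpha_3)$ | $2,3,4,5$ |

In each case $\gamma$ is a root of $G_k$ for every $k<h$, and
$$\langle a,b^\vee\rangle=0,\qquad\langle b,\gamma^\vee\rangle=-1,\qquad\langle a,\gamma^\vee\rangle=0.\tag{4}$$

The Levi factor of $Q$ omits $a$, and that of $R$ omits the roots $b$. The weight $\lambda=\beta_1+\beta_2$ is the sum of the fundamental weights $\varpi_b$, so it defines $R$.

Put $P=Q\cap R=L_PN_2$. The map $(\beta_1,\beta_2):L_P\to(F^\times)^2$ is onto, as one sees from $a^\vee$ and $b^\vee$. Its kernel $M_2$ is the group "$M$" of $G_1$.

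Let $\mathfrak g_{ij}$ be the sum of the root spaces of weight $(i,j)$ under $(\beta_1^\vee,\beta_2^\vee)$. Let $Z$ be the centre of $U$. Then
$$\mathfrak h_1=\mathfrak g_{1,-1}+\mathfrak g_{10}+\mathfrak g_{11}+\mathfrak g_{20},\qquad\mathfrak h_2=\mathfrak g_{01}+\mathfrak g_{02},$$
$$\mathfrak u=\mathfrak g_{10}+\mathfrak g_{01}+\mathfrak z,\qquad\mathfrak z=\mathfrak g_{20}+\mathfrak g_{11}+\mathfrak g_{02}.$$
With $Y=\exp\mathfrak g_{1,-1}$ we have $N_2=Y\ltimes U$ and $P\cap S=L_PY$.

Let $\xi\in\mathfrak z^*$ vanish on $\mathfrak g_{11}$ and equal the chosen coordinates on $\mathfrak g_{20}=\mathfrak g_{\beta_1}$ and $\mathfrak g_{02}=\mathfrak g_{\beta_2}$. The form $\xi([\,\cdot,\cdot\,])$ is the orthogonal sum of nondegenerate forms on $\mathfrak g_{10}$ and $\mathfrak g_{01}$.

**Orbits.** The group $[S,S]$ acts on $\mathfrak z^*$ through the vector representation of $Spin_d$, where $d=8,10,14$. Write elements of $\mathfrak z^*$ as $(t_1,v,t_2)$, following the decomposition of $\mathfrak z$, so that $\xi=(1,0,1)$. The invariant split quadratic form is $q=t_1t_2+q_0(v)$, and $S$ multiplies it by $\lambda^{-1}$.

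The group $Y$ is the unipotent radical of the stabilizer of an isotropic line. It acts simply transitively on each set $\{t_1=c,\ q=c'\}$ with $c\ne0$. The group $L_P$ moves $\xi$ through $(\beta_1^{-1},\beta_2^{-1})$. Consequently
$$(P\cap S)\xi=\{t_1\ne0,\ q\ne0\},\qquad(P\cap S)_\xi=M_2.\tag{5}$$
In particular, this orbit is open and conull in $S\xi$.

**The stabilizer.** Put $S_1=S_\xi$, a subgroup of $\ker\lambda$, and put $\Sigma=Spin(\xi^\perp)=Spin_{d-1}$. The subgroup $G_2=Spin(q_0)$ of $\Sigma$ is generated by the long root subgroups of $\Sigma$.

For $E_7$ and $E_8$ we have $\ker\lambda=[S,S]$. For $E_6$ we have $\ker\lambda=M_2[S,S]$, and $\varpi_6$ identifies both $M_2/G_2$ and $S_1/\Sigma$ with $F^\times$. This gives the groups $S_1$ listed in §1.

Let $\omega_U$ be the representation of $U$ attached to $\xi$. It extends to $S_1U$ by (E):

- For $E_6$, the roots involving $\alpha_1$ but not $\alpha_6$ span an $S$-stable Lagrangian.
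- For $E_7$, $U/Z$ is $F^2$ tensored with the spin module of $Spin_9$. The numbers of copies of $F^2$ are $16$ and $8$.
- For $E_8$, $U/Z$ is the spin module of $Spin_{13}$, and the number is $16$.

The extension is unique for $E_7$ and $E_8$. For $E_6$ we fix it in the proof of the next lemma.

For a representation $\sigma$ of $M_2$, put
$$J(\sigma)=\operatorname{Ind}_{M_2U}^P(\sigma\otimes\omega_U).$$
By (M) and (5), the functors $I$ and $J$ are fully faithful. Mackey's subgroup theorem and (5) give
$$I(\tau)|_P\cong J(\tau|_{M_2}).\tag{6}$$

Let $\omega_1$ and $\omega_2$ be the Weil representations of $G_1H_1$ and $M_2H_2$ that define $D$ for $G$ and for $G_1$.

**Lemma 8.** *If $\nu$ is a representation of $G_1$ without nonzero $U_{\beta_2}$-fixed vectors, then*
$$\big(\operatorname{Ind}_{G_1H_1}^Q(\nu\otimes\omega_1)\big)\big|_P\cong J(D\nu).$$

*Proof.* We have $Q=P\,G_1H_1$, and $P\cap G_1$ is the Heisenberg parabolic subgroup of $G_1$. So the left side is
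$$\operatorname{Ind}_{M_2N_2}^P(D\nu\otimes\omega_2\otimes\omega_1),$$
where $\omega_2$ is trivial on $H_1$. It suffices to prove that, as representations of $M_2N_2$,
$$\omega_2\otimes\omega_1\cong\operatorname{Ind}_{M_2U}^{M_2N_2}\omega_U.\tag{7}$$

We first compare the restrictions to $N_2$. We have $U/\exp\mathfrak g_{11}=H_0\times H_2$, where $H_0=\exp(\mathfrak g_{10}+\mathfrak g_{20})$. Let $\omega_0$ be the irreducible representation of $H_0$ with central character $\psi$, inflated to $U$. Then $\omega_U|_U=\omega_0\otimes\omega_2$.

The restriction of $\operatorname{Ind}_U^{N_2}\omega_0$ to $H_1$ is the mixed model of $\omega_1$ for the isotropic subspace $\mathfrak g_{11}$. Hence $\operatorname{Ind}_U^{N_2}\omega_0$ and $\omega_1|_{N_2}$ differ by a unique character of $N_2/H_1=H_2$. Both isomorphism classes are invariant under $G_2$, so this character is invariant too. But the abelianization $W_2$ of $H_2$ has no nonzero $G_2$-invariant linear form, by the table in §3. The character is therefore trivial. The projection formula now gives (7) on $N_2$.

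The representation $\omega_2\otimes\omega_1$ is irreducible on $N_2$, so the two sides of (7) differ by a character of $M_2$. For $E_7$ and $E_8$, the group $M_2$ is perfect. For $E_6$, the character factors through $M_2/G_2=S_1/\Sigma$, and we absorb it into the choice of $\omega_U$. ∎

## 7. Proof of Theorem 1

Fix $k$ with $2\le k<h$. Let $\mathcal C_k$ be the category of representations of $S_1$ described in the theorem. Then
$$\tau\in\mathcal C_k\iff\tau|_{G_2}\text{ has rank }k-2.\tag{8}$$
For $k=2$ this holds because $G_2$ normally generates $\Sigma$. For $k=3$ it is Lemma 7.

### The functor $\Psi$ is fully faithful, with values in $\mathcal C_k$

Let $\pi$ have rank $k$. By Lemma 3, $D\pi$ has rank $k-1$, and $DD\pi|_{G_2}$ has rank $k-2$. By Lemma 8, $\pi|_P\cong J(DD\pi)$. So the $Z$-spectral measure of $\pi$ is concentrated on $S\xi$.

By (M), $\pi|_R\cong I(\Psi(\pi))$ for a unique $\Psi(\pi)$. Formula (6) and the full faithfulness of $J$ give
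$$\Psi(\pi)|_{M_2}\cong DD\pi.\tag{9}$$
Thus $\Psi(\pi)\in\mathcal C_k$ by (8). By (4) and Corollary 5, restriction to $R$ is fully faithful in rank $k$. Hence $\Psi$ is fully faithful.

### Every $\tau\in\mathcal C_k$ occurs

We treat $k=2$ first, and then $k=3$. Put $\sigma=\tau|_{M_2}$.

**Step 1: there is a representation $\nu$ of $G_1$, of rank $k-1$, with $D\nu\cong\sigma$.**

If $k=2$, then $\sigma$ is trivial on $G_2$, and Proposition 6 applies to $G_1$.

If $k=3$, then $G_1=E_7$, and $\sigma$ is a representation of $Spin_{12}$ of rank one. So $D\sigma$ is a representation of $SL_2\times Spin_8$ that is trivial on $Spin_8$. Extend it to $SL_2\times Spin_9$, trivially on $Spin_9$. The case $k=2$ of the theorem for $E_7$, together with (9), gives a representation $\nu$ of $E_7$ of rank two with $DD\nu\cong D\sigma$. Both $D\nu$ and $\sigma$ have rank one, so $D\nu\cong\sigma$ by Proposition 6.

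**Step 2: compatible actions of $Q$ and $R$.**

Put
$$\pi_Q=\operatorname{Ind}_{G_1H_1}^Q(\nu\otimes\omega_1),\qquad\pi_R=I(\tau).$$
By Lemma 8 and (6), both restrict to $J(\sigma)$ on $P$. We may therefore realize them on one Hilbert space so that they agree on $P$. Write $\pi$ for the common restriction. By Lemma 3, $\pi_Q$ has rank $k$.

**Step 3: for each $b$, the groups $\pi_R(SL_2(a))$ and $\pi_Q(SL_2(b))$ commute.**

Put $w_a=\pi_R(n_a)$ and $w_b=\pi_Q(n_b)$. Define the unitary operator $C$ by
$$w_bw_a=w_aw_bC.$$
The group $K=TN^{\{a,b\}}$ lies in $P$ and is normalized by $n_a$ and $n_b$. For $x\in K$ we have
$$w_a\pi(x)w_a^{-1}=\pi(n_axn_a^{-1}),\qquad w_b\pi(x)w_b^{-1}=\pi(n_bxn_b^{-1}).$$
The first identity is a relation in $R$, and the second is a relation in $Q$. Since $n_a$ and $n_b$ commute in $G$, the operator $C$ commutes with $\pi(K)$.

The group $K$ contains $T$ and every positive root subgroup except $U_a$ and $U_b$. By (4), Lemma 4 applies to $\pi_Q$ with $\Theta=\{a,b\}$. It gives $\pi(U_b)\subset\pi(K)''$. Hence $C$ commutes with $\pi(U_b)$.

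Let $u\in U_b$. The operator $w_a$ commutes with $\pi(u)$, by a relation in $R$. Therefore
$$w_b\pi(u)w_b^{-1}=(w_bw_a)\,\pi(u)\,(w_bw_a)^{-1}=w_a\big(w_b\pi(u)w_b^{-1}\big)w_a^{-1}.$$
So $w_a$ commutes with $\pi_Q(U_{-b})$ as well as with $\pi(U_b)$, and hence with $\pi_Q(SL_2(b))$. The group $\pi(U_a)$ also commutes with $\pi_Q(SL_2(b))$, by relations in $Q$. Since $n_a$ and $U_a$ generate $SL_2(a)$, the claim follows.

**Step 4: extension to $G$.**

A standard parabolic subgroup of semisimple rank at most two lies in $Q$, lies in $R$, or is one of the groups $P_{\{a,b\}}$. Since $G$ is simply connected,
$$P_{\{a,b\}}=\big((SL_2(a)\times SL_2(b))\rtimes T_0\big)\ltimes N^{\{a,b\}},$$
where $T_0$ is the product of the groups $\alpha^\vee(F^\times)$ over the other simple roots $\alpha$.

Each of these four factors already acts on our Hilbert space. The two copies of $SL_2$ commute by Step 3. Every other conjugation relation between two factors holds inside $Q$ or inside $R$. So $P_{\{a,b\}}$ acts, extending the given actions of $P_{\{a\}}$ and $P_{\{b\}}$.

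By (T) we obtain a representation $\pi$ of $G$. It extends $\pi_Q$ and $\pi_R$, since $Q$ and $R$ are generated by the subgroups $P_{\{\alpha\}}$ that they contain. Thus $\pi$ has rank $k$ and $\Psi(\pi)\cong\tau$. ∎

## 8. Proof of Theorem 2

Rank one is covered by Proposition 6. For $k=2$, the category $\mathcal C_2$ consists of the representations of $S_1/\Sigma$, which is $F^\times$, $SL_2$ or the trivial group. For $k=3$, Proposition 6 identifies $\mathcal C_3$ with the category of genuine representations of $Mp_2$. These equivalences preserve commutants and hence irreducibility. This proves the table.

For the last assertion we repeat a computation of [S3]. Let $G=E_6$, and let $P^-$ be opposite to the standard maximal parabolic subgroup that omits $\alpha_6$. For a unitary character $\chi$ of $F^\times$, put $\pi_\chi=\operatorname{Ind}_{P^-}^G(\chi\circ\varpi_6)$.

The set $RP^-$ is conull, and $R\cap P^-=SX$, where $X\subset U$ is the abelian subgroup corresponding to the Lagrangian in §6. Fourier transform along $Z$ gives
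$$\pi_\chi|_R\cong(\chi\circ\varpi_6)\otimes\operatorname{Ind}_{SX}^R1\cong(\chi\circ\varpi_6)\otimes\operatorname{Ind}_{S_1XZ}^R(\psi\circ\xi).$$
The representation $\operatorname{Ind}_{S_1XZ}^{S_1U}(\psi\circ\xi)$ extends $\omega_U|_U$. So it is $(\chi_0\circ\varpi_6)\otimes\omega_U$ for a fixed character $\chi_0$ of $F^\times$. Hence
$$\pi_\chi|_R\cong I\big((\chi\chi_0)\circ\varpi_6\big).$$

By Theorem 1, the right side is the restriction of a representation of rank two. Rank depends only on the restriction to $N\subset R$, so $\pi_\chi$ itself has rank two. Its parameter $\chi\chi_0$ runs once over the unitary characters of $F^\times$ as $\chi$ does. Therefore the $\pi_\chi$ are irreducible and pairwise inequivalent, and they exhaust the irreducible representations of rank two. ∎
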